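\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bD}{\bar{D}}
\newcommand{\bchi}{\bar{\chi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gm}{\mathfrak{m}}
\DeclareMathOperator{\img}{im}

\begin{document}

\title{Supersymmetric Gardner deformations of the three integrable
$N{=}2$ Korteweg--de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gardner deformation encodes the integrals of motion of an evolution equation in one recurrence relation. Kiselev and Krutov found such a deformation for the Krasil'shchik--Kersten system, which is the bosonic limit of the $N{=}2$ supersymmetric $a{=}1$ Korteweg--de Vries equation. We deform the full super-equation, and also the other two integrable cases $a=-2$ and $a=4$, each time in terms of one unconstrained $N{=}2$ superfield. The resulting densities span all polynomial superspace conservation laws of the three equations. This answers Mathieu's Open problem~2 with the supersymmetry intact. In suitable component variables, every equation of each extended system is a continuity relation. For the Krasil'shchik--Kersten system we deduce a deformation of classical type, the expected triviality of the odd-index densities, and the complete list of polynomial conservation laws.
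\end{abstract}

\section{Introduction}
Gardner's substitution~\cite{MGK} is the most economical source of conservation laws for the Korteweg--de Vries (KdV) equation. A single continuity relation with a parameter contains all of them, and each density is computed from the earlier ones by differentiation and multiplication. Residues of a Lax operator give the same integrals but no such relation between them. The search for a Gardner deformation is therefore a separate problem, even for an equation whose integrability is known.

We solve this problem for the $N{=}2$ supersymmetric KdV equations
\begin{equation}\label{SKdV}
\Phi_t=-\Phi_{xxx}+3(\Phi\,D_1D_2\Phi)_x+\tfrac{a-1}{2}\bigl(D_1D_2(\Phi^2)\bigr)_x+3a\Phi^2\Phi_x,
\qquad D_j=\dd_{\theta_j}+\theta_j\dd_x,
\end{equation}
in the integrable cases $a\in\{-2,1,4\}$, see~\cite{Laberge,Labelle,Popowicz}. The unknown is the even superfield $\Phi=v+\theta_1\xi_1+\theta_2\xi_2+\theta_2\theta_1u$. At $a=1$ and $\xi_1=\xi_2=0$ one obtains the Krasil'shchik--Kersten system\footnote{The fields $v$ and $u$ are denoted by $u_0$ and $\underline{u}{}_{12}$ in~\cite{KK2015}.}~\cite{KerKra},
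\begin{equation}\label{KK}
v_t=(-v_{xx}+3uv+v^3)_x,\qquad u_t=(-u_{xx}+3u^2-3vv_{xx}+3uv^2)_x.
\end{equation}

Mathieu extended Gardner's construction to the $N{=}1$ super-KdV equation in~\cite{Mathieu88}. Open problem~2 of his survey~\cite{MathieuOpen} asks for deformations of the three $N{=}2$ equations which reproduce their conservation laws. We know of three partial answers. For $a=4$, Hussin, Kiselev, Krutov and Wolf~\cite{HKKW} proved that no supersymmetric deformation retracts to Gardner's under the component reduction, and they deformed the bosonic limit instead. Kiselev and Krutov~\cite{KK2012} then solved the $a=4$ problem in components, using a zero-curvature representation. For $a=1$, the same authors~\cite{KK2015} deformed the bosonic limit~\eqref{KK}. One of their two extended equations is not a continuity relation, the triviality of their odd-index densities was left as an expectation, and the full super-equation was left open. To our knowledge, no Gardner deformation has been given for the full equations with $a=1$ or $a=-2$, and no $N{=}2$ supersymmetric one for any~$a$.

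Theorem~\ref{ThDef} below gives supersymmetric deformations for all three values of~$a$. Their contractions are not polynomial: they contain the sine, the tangent and the exponential of the new superfield. Theorem~\ref{ThBasis} shows that the generated densities span all polynomial superspace conservation laws. Theorem~\ref{ThClassical} brings the deformations to the classical form, in which every component equation is a continuity relation. The contraction of~\cite{KK2015} is recovered in the bosonic limit, and Corollary~\ref{CorKK} settles the questions about~\eqref{KK}.

Several ingredients come from earlier work. Gardner deformations were derived from linear problems by projective substitutions in~\cite{KK2012,KK2015}. Our spectral problems at $a=1$ and $a=4$ are, up to conventions, those of Popowicz~\cite{Popowicz} and of Krivonos, Sorin and Toppan~\cite{KST}; for the chiral formalism see~\cite{DG}. We write each of them for one chiral and one antichiral superfield, and take the logarithm of their ratio as the new unknown. Our contraction at $a=-2$ is an $N{=}2$ counterpart of the Riccati system for two $N{=}1$ superfields from which Mao and Liu~\cite[Eq.~(13)]{MaoLiu} built a Darboux transformation. In the bosonic limit, its lowest component is the known map from the Calogero--Degasperis--Fokas equation~\cite{CD,Fokas} to the modified KdV equation. For B\"acklund and Darboux transformations at $a=1$ see~\cite{Zhang,YXL}.

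\section{Basic notions}
\subsection{The algebra of an $N{=}2$ superfield}
We work over $\mathbb{C}$ and write $\dd=\dd_x$ and $\Delta=D_1D_2$. An operator acts only on the nearest symbol or bracket. Let $\cA$ be the algebra of polynomials in $\Phi$ and its superderivatives, with constant coefficients. We identify it with the algebra of differential polynomials in the four components by putting $v=\Phi$, $\xi_j=D_j\Phi$, $u=\Delta\Phi$. Then
\begin{equation}\label{Dcomp}
D_1\colon(v,\xi_1,\xi_2,u)\mapsto(\xi_1,v_x,u,\xi_{2,x}),\qquad
D_2\colon(v,\xi_1,\xi_2,u)\mapsto(\xi_2,-u,v_x,-\xi_{1,x}).
\end{equation}
The algebra is graded by the degree in $\Phi$ and by the weight, where $\Phi$ has weight~$1$ and $D_j$ has weight~$\frac12$. We also use the operators
\[
D=\tfrac12(D_1+\ii D_2),\quad \bD=\tfrac12(D_1-\ii D_2),\quad
\dd_+=\bD D,\quad \dd_-=D\bD,\quad K=\dd_+-\dd_-=\ii\Delta .
\]
They satisfy $D^2=\bD^2=0$ and $\dd_++\dd_-=\dd$. For even $A$ and $B$ we have
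\begin{equation}\label{Leibniz}
K(AB)=B\,KA+A\,KB+2\langle A,B\rangle,\qquad \langle A,B\rangle=\bD A\,DB-DA\,\bD B.
\end{equation}

Put $\cT=D_1\cA+D_2\cA=D\cA+\bD\cA$. An element $H\in\cA$ without constant term is a \emph{conserved superdensity} if $H_t\in\cT$ on~\eqref{SKdV}. It is \emph{trivial} if $H\in\cT$, and its class modulo $\cT$ is a \emph{superspace conservation law}. An ordinary conserved density is an element $G$ with $G_t\in\img\dd$. The following standard fact relates the two notions.

\begin{lemma}\label{LTop}
An element $H\in\cA$ without constant term lies in $\cT$ if and only if $\Delta H\in\img\dd$.
\end{lemma}

\begin{proof}
One direction follows from the identity
\begin{equation}\label{Top}
\Delta(D_1A+D_2B)=(D_1B-D_2A)_x.
\end{equation}
Conversely, let $KH=G_x$, where $G$ has no constant term, and put $H_\pm=\frac12(H\pm G)$. Then $\dd H_\pm=\dd_\pm H$, whence $\bD H_+=0$ and $DH_-=0$. The algebra $\cA$ is freely generated by $\dd^k\Phi$, $\dd^k\bD\Phi$ and their images under~$D$. By the algebraic Poincar\'e lemma, $D$ is exact in positive degree, and the same holds for~$\bD$. Thus $H=H_++H_-\in\bD\cA+D\cA$.
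\end{proof}

\subsection{Gardner's deformations}
Let $U$ be another even superfield. A function of $\veps$, $U$ and finitely many superderivatives of $U$ is called \emph{admissible} if it is analytic near $\veps=0$ and its Taylor coefficients in $\veps$ are polynomials. Explicit dependence on $x$, $t$, $\theta_j$ is not allowed.

\begin{definition}[cf.~\cite{MathieuOpen,HKKW,KK2015}]
A \emph{supersymmetric Gardner deformation} of~\eqref{SKdV} consists of an equation $\cE(\veps)=\{U_t=D_1A+D_2B\}$ and a \emph{contraction} $\Phi=\gm_\veps[U]$ which maps $\cE(\veps)$ to~\eqref{SKdV}. Here $A$, $B$, $\gm_\veps$ are admissible and $\gm_0[U]=U$. A deformation written in components is \emph{classical} if the right-hand side of each of its equations is a total $x$-derivative.
\end{definition}

Since $\gm_0$ is the identity, the contraction has a unique formal inverse $U=\sum_{n\geqslant0}\veps^nU_n$ with $U_n\in\cA$. Substituting it in $\cE(\veps)$ shows that every $U_n$ is a conserved superdensity of~\eqref{SKdV}.

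\begin{example}[\cite{MGK}]
The KdV equation $u_t=-u_{xxx}+6uu_x$ has the classical deformation
\begin{equation}\label{Gardner}
u=w-\veps w_x+\veps^2w^2,\qquad w_t=(-w_{xx}+3w^2+2\veps^2w^3)_x.
\end{equation}
\end{example}

\subsection{A chiral covering}
The calculations are shortest in the variables
\begin{equation}\label{Scale}
J=-\ii\Phi,\qquad V=\ii\veps U,\qquad \lambda=1/\veps,
\end{equation}
in which~\eqref{SKdV} reads
\begin{equation}\label{JEq}
J_t=\bigl(-J_{xx}+(a+2)J\,KJ+2(a-1)\,\bD J\,DJ-aJ^3\bigr)_x.
\end{equation}
Put $\chi=DV$, $\bchi=\bD V$, $\alpha=\bD\chi$ and $\beta=D\bchi$. Then
\[
V_x=\alpha+\beta,\quad KV=\alpha-\beta,\quad D\alpha=\chi_x,\quad \bD\beta=\bchi_x,\quad \bD\alpha=D\beta=0.
\]
Adjoin an even nonlocal variable $\rho$ by the rules $D\rho=\chi$, $\bD\rho=-\bchi$, $\rho_x=KV$. These rules are consistent for arbitrary~$V$. The superfields $f=e^{\rho+V}$ and $g=e^{\rho-V}$ satisfy
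\begin{equation}\label{fg}
\bD f=0,\quad Df=2\chi f,\quad f_x=2\alpha f,\qquad
Dg=0,\quad \bD g=-2\bchi g,\quad g_x=-2\beta g.
\end{equation}

\begin{lemma}\label{LCov}
Let $A$ and $B$ be odd expressions such that $A/f$ and $B/g$ do not contain~$\rho$. Then the rules $f_t=\bD A$, $g_t=DB$ define a flow which commutes with $D$ and~$\bD$. It projects to the local equation $V_t=\frac12\bD(A/f)-\frac12D(B/g)$.
\end{lemma}

\begin{proof}
By~\eqref{fg}, $X=f_t/f$ equals $\bD(A/f)$ and $Y=g_t/g$ equals $D(B/g)$. We have $V_t=\frac12(X-Y)$ and $\rho_t=\frac12(X+Y)$. The compatibility conditions $D\rho_t=DV_t$ and $\bD\rho_t=-\bD V_t$ hold because $DY=\bD X=0$.
\end{proof}

\section{The deformations of the $N{=}2$ super-KdV equations}
We begin with $a=1$. Put $\tau=f+g$, $\sigma=f-g$ and $\delta=\dd-\lambda$. By~\eqref{fg},
\[
K\tau=\sigma_x,\qquad K\sigma=\tau_x,\qquad D\sigma=D\tau,\qquad \bD\sigma=-\bD\tau.
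\]
Consider the equation
\begin{equation}\label{Spec1}
\delta\sigma=J\tau .
\end{equation}
Applying $K$, $D$ and $\bD$ to it, we get
\begin{equation}\label{Spec1c}
\delta\tau_x=K(J\tau),\qquad \delta D\tau=D(J\tau),\qquad \delta\bD\tau=-\bD(J\tau).
\end{equation}
The first of these relations is the eigenvalue problem for Popowicz's operator $\dd-\dd^{-1}\circ\Delta\circ\Phi$. On the other hand, $\tau=2e^\rho\cosh V$ and $\sigma=2e^\rho\sinh V$. So~\eqref{Spec1} can be solved for $J$, and $\rho$ drops out:
\begin{equation}\label{Contr1}
J=V_x+P,\qquad P=(KV-\lambda)\tanh V.
\end{equation}
This is the first of our three contractions. To state them together, put
\[
F=\veps^{-1}\varphi(\veps U),\qquad
\varphi(z)=\begin{cases}\tan z,& a=1,\\ \frac12\sin2z,& a=-2,\\ \frac1{2\ii}(1-e^{-2\ii z}),& a=4.\end{cases}
\]

\begin{theorem}[Gardner's deformations of equations~\eqref{SKdV}]\label{ThDef}
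The following pairs are supersymmetric Gardner deformations.

For $a=1$, with $Q=(1+\veps^2\Delta U)\,F$,
\begin{subequations}\label{Def1}
\begin{align}
\Phi&=Q-\veps U_x,\label{Def1m}\\
U_t&=-U_{xxx}+3U_x\,\Delta Q+3Q\,\Delta U_x+3Q^2U_x+\veps^2U_x^3.\label{Def1e}
\end{align}
\end{subequations}

For $a=-2$, with $\Lambda=D_1U\,D_2U$,
\begin{subequations}\label{Def2}
\begin{align}
\Phi&=F-\veps U_x-\veps^2\Lambda,\label{Def2m}\\
U_t&=-U_{xxx}-6F^2U_x-3\bigl(\Lambda\cos(2\veps U)\bigr)_x\notag\\
&\qquad-\veps^2\bigl[2U_x^3+3\Lambda_x\,\Delta U-3U_x(D_1U\,D_1U_x+D_2U\,D_2U_x)\bigr].\label{Def2e}
\end{align}
\end{subequations}

For $a=4$, with $U_\pm=\dd_\pm U=\frac12(U_x\pm\ii\Delta U)$,
\begin{subequations}\label{Def4}
\begin{align}
\Phi&=F-\veps U_+,\label{Def4m}\\
U_t&=-U_{xxx}+3\ii\veps(U_+^2+U_-^2)_x+4\veps^2(U_+^3+U_-^3)\notag\\
&\qquad+6\bD\bigl[2F(F-\veps U_+)DU-\ii D(FU_+)\bigr]\notag\\
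&\qquad+6D\bigl[2F(F+\veps U_-)\bD U+\ii\bD(FU_-)\bigr].\label{Def4e}
\end{align}
\end{subequations}
The first two deformations are real, and they reduce to~\eqref{Gardner} for $U=\theta_2\theta_1w$.
\end{theorem}

\begin{proof}
The cases $a=-2$ and $a=4$ are proved in Appendices~\ref{App2} and~\ref{App4}. Let $a=1$. Define $J$ by~\eqref{Contr1}, which is~\eqref{Def1m} in the variables~\eqref{Scale}. Then \eqref{Spec1} and~\eqref{Spec1c} hold identically. Consider the flow
\begin{equation}\label{Flow1}
\begin{aligned}
f_t&=\bD\bigl[-Df_{xx}+3D(J\tau_x)-3J^2Df\bigr],\\
g_t&=D\bigl[-\bD g_{xx}-3\bD(J\tau_x)-3J^2\bD g\bigr].
\end{aligned}
\end{equation}
By Lemma~\ref{LCov} it projects to a local equation for $V$ in divergence form. Every term in the brackets contains a derivative of $f$ or $g$, hence a factor $\veps$ by~\eqref{fg}. Therefore the fluxes in the equation for $U=V/(\ii\veps)$ are admissible. It remains to show that $J$ satisfies~\eqref{JEq}, and that the equation for $U$ is~\eqref{Def1e}.

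Put $M=\bD J\,D\tau+DJ\,\bD\tau$. The sum and the difference of equations~\eqref{Flow1} are
\begin{align*}
\tau_t&=-\tau_{xxx}+3K(J\tau_x)-3J^2\tau_x-6JM,\\
\sigma_t&=-\sigma_{xxx}+3(J\tau_x)_x-3J^2\sigma_x-6J\langle J,\tau\rangle .
\end{align*}
Since $\bD J\,DJ+DJ\,\bD J=0$, relations~\eqref{Spec1c} give
\begin{equation}\label{Bracket}
\langle J,\delta\tau\rangle=\bD J\,D(J\tau)+DJ\,\bD(J\tau)=JM.
\end{equation}
Differentiate~\eqref{Spec1} in $t$ and use~\eqref{Spec1}, \eqref{Spec1c} and~\eqref{Bracket}. The terms with $M$ cancel, and we obtain
\begin{align*}
J_t\tau=\delta\sigma_t-J\tau_t={}&\bigl[-(J\tau)_{xxx}+3(J_x\tau_x)_x+J\tau_{xxx}\bigr]
+3\bigl[J^3\tau_x-J^2(J\tau)_x\bigr]\\
&+3\bigl[J_x\,K(J\tau)+J\,K(J_x\tau)-2JJ_x\,K\tau-2\langle JJ_x,\tau\rangle\bigr].
\end{align*}
The first two brackets equal $-J_{xxx}\tau$ and $-J^2J_x\tau$. The third equals $(J\,KJ)_x\tau$ by~\eqref{Leibniz}. Hence $J$ satisfies~\eqref{JEq} with $a=1$.

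Next, $4fg\,V_t=\tau\sigma_t-\sigma\tau_t$. By~\eqref{Leibniz} and~\eqref{Bracket},
\[
\tau_t=-\tau_{xxx}+3\tau_x\,KJ+3J\sigma_{xx}-3J^2\tau_x+6\lambda\langle J,\tau\rangle .
\]
So the terms with $\langle J,\tau\rangle$ in $\tau\sigma_t-\sigma\tau_t$ add up to
\[
-6(J\tau+\lambda\sigma)\langle J,\tau\rangle=-3\sigma_x(\delta\tau_x-\tau\,KJ-J\sigma_x).
\]
Using also $\tau(J\tau_x)_x=J(\tau\tau_{xx}-\tau_x^2)+\tau_x\,\delta\sigma_x$, we find
\begin{align*}
4fg\,V_t={}&-\bigl[\tau\sigma_{xxx}-3\tau_x\sigma_{xx}+3\tau_{xx}\sigma_x-\tau_{xxx}\sigma\bigr]\\
&+3(KJ-J^2)\bigl[\tau\sigma_x-\sigma\tau_x\bigr]
+3J\bigl[\tau\tau_{xx}-\tau_x^2-\sigma\sigma_{xx}+\sigma_x^2\bigr].
\end{align*}
After division by $4fg$, the three square brackets become $V_{xxx}+6V_x\,KV_x+4V_x^3$, then $V_x$, and $KV_x+2V_x^2$. Substituting $J=V_x+P$ gives
\[
V_t=-V_{xxx}-V_x^3+3V_x\,KP+3P\,KV_x-3P^2V_x .
\]
This is~\eqref{Def1e}, because $Q=\ii P$.

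Finally, let $U=\theta_2\theta_1w$. Then $F=U$, $\Delta U=w$, $Q=\theta_2\theta_1(w+\veps^2w^2)$ and $\Lambda=-\theta_2\theta_1w^2$. Both~\eqref{Def1} and~\eqref{Def2} turn into~\eqref{Gardner}.
\end{proof}

\begin{remark}
Deformation~\eqref{Def4} is consistent with the no-go theorem of~\cite{HKKW}. For $U=\theta_2\theta_1w$ it gives $v=-\ii\veps w/2\neq0$, so the retraction hypothesis of that theorem fails. Gardner's formulas appear instead when the reduction is imposed on $\Phi$. Let $\Phi=\theta_2\theta_1u$. At $\theta_j=0$, equations~\eqref{Spec4} and~\eqref{Flow4} below give $f_{xx}-\lambda f_x=uf$ and $f_t=-f_{xxx}+3uf_x$. Hence $w=-f_x/(\veps f)=\Delta U-\ii U_x$, taken at $\theta_j=0$, satisfies~\eqref{Gardner}.
\end{remark}

\section{The recurrence relations and their completeness}
Write $\varphi(z)=z+\sum_{m\geqslant2}\varphi_mz^m$. The coefficient of $\veps^n$ in $F$ is $U_n+R_n$, where
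\[
R_n=\sum_{m=2}^{n+1}\varphi_m\sum_{k_1+\dots+k_m=n+1-m}U_{k_1}\cdots U_{k_m}
\]
involves only $U_0,\dots,U_{n-1}$.

\begin{theorem}\label{ThBasis}
The deformations of Theorem~\ref{ThDef} generate conserved superdensities $U_n$ of weight $n+1$, given by $U_0=\Phi$ and, for $n\geqslant1$,
\begin{align*}
U_n&=\dd U_{n-1}-R_n-\sum_{j+k=n-2}(U_j+R_j)\,\Delta U_k &&(a=1),\\
U_n&=\dd U_{n-1}-R_n+\sum_{j+k=n-2}D_1U_j\,D_2U_k &&(a=-2),\\
U_n&=\dd_+U_{n-1}-R_n &&(a=4).
\end{align*}
For $a=4$, the classes of all $U_n$ form a basis of the space of superspace conservation laws. For $a=1$ and $a=-2$, the classes of $U_{2k}$ form such a basis, and every $U_{2k+1}$ is trivial.
\end{theorem}

The proof of completeness uses the symbols of Gel'fand and Dikii~\cite{GD}. A differential polynomial of degree $n$ is encoded by polynomials in $\kappa_1,\dots,\kappa_n$, one for each choice of $n$ fields. The $k$th derivative of the $j$th factor is replaced with $\kappa_j^k$, and the result is symmetrised over equal even fields and skew-symmetrised over equal odd fields. The operator $\dd$ multiplies symbols by $\sum\kappa_j$. So a homogeneous polynomial lies in $\img\dd$ exactly when its symbols vanish on the hyperplane $\sum\kappa_j=0$. The linear part of flow~\eqref{SKdV} multiplies symbols by $-\sum\kappa_j^3$.

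\begin{lemma}\label{LSym}
Let $G$ be a polynomial ordinary conserved density of~\eqref{SKdV}, or of its bosonic limit, without constant and linear terms. Let $G_2$ be its quadratic part.
\begin{enumerate}
\item[\textup{(i)}] If $G_2\in\img\dd$, then $G\in\img\dd$.
\item[\textup{(ii)}] Modulo $\img\dd$, write the part of $G_2$ that is linear in $u$ as a combination of monomials $\psi\,\dd^ju$ with $\psi\in\{v,\xi_1,\xi_2\}$. Then $\psi=\xi_1,\xi_2$ do not occur, and $\psi=v$ can occur only if $a=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Discard the homogeneous parts of $G$ that lie in $\img\dd$. If anything remains, let $G_n$ be the part of lowest degree, so that $n\geqslant3$. The degree $n$ part of the condition $G_t\in\img\dd$ says that the symbols of $G_n$, multiplied by $\sum\kappa_j^3$, vanish on the hyperplane. For $n\geqslant3$ the polynomial $\sum\kappa_j^3$ is not identically zero there. Hence $G_n\in\img\dd$, a contradiction.

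(ii) Equation~\eqref{SKdV} is $v_t=\bigl(-v_{xx}+(a+2)uv+(a-1)\xi_1\xi_2+av^3\bigr)_x$. Apply~\eqref{Dcomp} to it. Up to terms at least quadratic in $v,\xi_1,\xi_2$ and their derivatives, we get
\[
u_t=(-u_{xx}+3u^2)_x,\qquad \psi_t=(-\psi_{xx}+c\,u\psi)_x,
\]
where $c=a+2$ for $\psi=v$ and $c=3$ for $\psi=\xi_1,\xi_2$. Consider the symbol of the terms of type $uu\psi$ in $G_t$, on the plane $\kappa_1+\kappa_2+\kappa_3=0$. The cubic part of $G$ contributes a multiple of $\kappa_1^3+\kappa_2^3+\kappa_3^3=3\kappa_1\kappa_2\kappa_3$, which vanishes at $\kappa_2=0$. In $G_2$, only the monomials $\psi\,\dd^ju$ contribute, and each gives
\[
3(\kappa_1+\kappa_2)^{j+1}-\tfrac c2\bigl(\kappa_1^{j+1}+\kappa_2^{j+1}\bigr).
\]
At $\kappa_2=0$ this equals $(3-\frac c2)\kappa_1^{j+1}$. So the coefficients of these monomials vanish unless $c=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThBasis}]
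The recurrence relations are the coefficients of $\veps^n$ in \eqref{Def1m}, \eqref{Def2m} and~\eqref{Def4m}. The weights follow by induction.

Let $\cA\to\mathbb{C}[\Phi]$ be the homomorphism that sends all superderivatives of $\Phi$ to zero. It annihilates~$\cT$. By the contraction formulas, it sends $\sum\veps^nU_n$ to $\veps^{-1}\varphi^{-1}(\veps\Phi)$. For $a=1,-2,4$ this series is, respectively,
\[
\sum_{k\geqslant0}\frac{(-1)^k}{2k+1}\,\veps^{2k}\Phi^{2k+1},\qquad
\sum_{k\geqslant0}\binom{2k}{k}\frac{\veps^{2k}\Phi^{2k+1}}{2k+1},\qquad
\sum_{n\geqslant0}\frac{(2\ii)^n}{n+1}\,\veps^n\Phi^{n+1}.
\]
Hence the proposed basis elements are nontrivial. They are independent because their weights differ.

Equation~\eqref{SKdV} is homogeneous, so it remains to bound the number of conservation laws of each weight. In weight~$1$ there is only $\Phi$. Let $H$ be a conserved superdensity of higher weight. Its linear part is trivial, and we discard it. By Lemmas~\ref{LTop} and~\ref{LSym}(i), applied to $G=\Delta H$, the class of $H$ is determined by the class of its quadratic part~$H_2$.

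Integration by parts brings $H_2$ to a combination of $\Phi\,\dd^l\Phi$, $\Phi\,\Delta\dd^l\Phi$ and $\Phi\,D_j\dd^l\Phi$. Modulo $\cT$, the first two equal their own negatives for odd $l$, and the third does so for even~$l$. This leaves
\[
\Phi\,\dd^{2k}\Phi,\qquad \Phi\,\Delta\dd^{2k}\Phi,\qquad \Phi\,D_j\dd^{2k+1}\Phi,
\]
of weights $2k+2$, $2k+3$ and $2k+\frac72$. Apply $\Delta$ to the first and the third of these. By~\eqref{Dcomp}, the parts linear in $u$ are $2v\,\dd^{2k}u$ and $-2\xi_j\,\dd^{2k+1}u$ modulo $\img\dd$. Lemma~\ref{LSym}(ii) excludes the third type for all $a$, and the first type for $a\neq4$.

Thus there is at most one conservation law, up to a factor, in each integer weight. There are none in half-integer weights, and none in even weights if $a\neq4$. The proposed elements attain this bound. For $a\neq4$ the superdensity $U_{2k+1}$ has even weight, so it is trivial.
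\end{proof}

\begin{example}
In all three cases $U_2\equiv-\Phi\,\Delta\Phi-\frac a3\Phi^3$ modulo $\cT$. Up to sign, this is the Hamiltonian density of~\eqref{SKdV}, see~\cite{HKKW}. For $a=4$ one also has $U_1\equiv\ii\Phi^2$. For $a=1$ the recurrence gives
\begin{gather*}
U_1=\Phi_x,\qquad U_2=\Phi_{xx}-\Phi\,\Delta\Phi-\tfrac13\Phi^3,\qquad
U_3=\bigl(\Phi_{xx}-2\Phi\,\Delta\Phi-\tfrac23\Phi^3\bigr)_x,\\
U_4\equiv-\Phi\,\Delta\Phi_{xx}+\Phi\Phi_x^2+2\Phi(\Delta\Phi)^2+\tfrac43\Phi^3\Delta\Phi+\tfrac15\Phi^5 .
\end{gather*}
\end{example}

\section{The classical form and Krasil'shchik--Kersten's system}
We now regard $\cE(\veps)$ as a system for the four fields $U$, $D_1U$, $D_2U$ and $w=\Delta U$. By~\eqref{Top}, the equation for $w$ is a continuity relation. The other three can be put in this form as well.

\begin{theorem}\label{ThClassical}
For each $a\in\{-2,1,4\}$ there is an admissible change of the four fields, with an admissible inverse and equal to the identity at $\veps=0$, which makes the deformation of Theorem~\ref{ThDef} classical.
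\end{theorem}

\begin{proof}
The time derivatives of $\Phi$, $D_1\Phi$, $D_2\Phi$ and $w$ are total $x$-derivatives on $\cE(\veps)$. This property survives linear combinations and the addition of total $x$-derivatives. It suffices to find new coordinates that have it.

For $a=4$, the superfield $F=\Phi+\frac\veps2U_x+\frac{\ii\veps}2\Delta U$ has $F_t\in\img\dd$. Hence so do $D_1F$, $D_2F$ and $\Delta F$. The point transformation $U\mapsto F$ is invertible. In this case the classical form is still supersymmetric.

For $a=1$, take $w$, $Q=\Phi+\veps U_x$ and
\begin{align*}
\pi_1&=D_1Q-\veps\bigl(\tan(\veps U)D_2U\bigr)_x=\sec^2(\veps U)\bigl[(1+\veps^2w)D_1U-\veps^2U_x\,D_2U\bigr],\\
\pi_2&=D_2Q+\veps\bigl(\tan(\veps U)D_1U\bigr)_x=\sec^2(\veps U)\bigl[(1+\veps^2w)D_2U+\veps^2U_x\,D_1U\bigr].
\end{align*}
We recover $U$ from $\tan(\veps U)=\veps Q/(1+\veps^2w)$. Then $D_1U$ and $D_2U$ are found from a linear system whose matrix is the identity at $\veps=0$.

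For $a=-2$, take $w$, $p=\Phi+\veps U_x$, $D_1p$ and $D_2p$. With $\omega=DU\,\bD U$ we have
\[
p=F-2\ii\veps^2\omega,\quad Dp=c_+DU,\quad \bD p=c_-\bD U,\qquad
c_\pm=\cos(2\veps U)+\veps^2w\pm\ii\veps^2U_x .
\]
Put $U^\circ=\veps^{-1}\varphi^{-1}(\veps p)$, and let $c_\pm^\circ$ be $c_\pm$ with $U$ replaced by $U^\circ$. The difference $U^\circ-U$ is a multiple of $\omega$, and $\omega^2=\omega\omega_x=0$. Hence $Dp\,\bD p=c_+c_-\omega=c_+^\circ c_-^\circ\omega$. This expresses $\omega$ in the new fields. We then recover $U$ from $F=p+2\ii\veps^2\omega$, and finally $DU=Dp/c_+$ and $\bD U=\bD p/c_-$.
\end{proof}

To compare with~\cite{KK2015}, let $a=1$ and set the odd fields to zero. Introduce
\begin{equation}\label{zq}
z=\frac{\sigma}{\ii\veps\tau}=\frac{\tan(\veps U)}{\veps},\qquad
q=-\frac{\tau_x}{\veps\tau}=w-\frac1\veps\bigl(\log\cos(\veps U)\bigr)_x .
\end{equation}
Equation~\eqref{Spec1} and the first relation in~\eqref{Spec1c} become
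\begin{equation}\label{KKm}
v=z-\veps z_x+\veps^2qz,\qquad u=q-\veps q_x+\veps^2q^2+v(v-z).
\end{equation}
This is the contraction of~\cite[Theorem~1]{KK2015}, with $z=\tilde u_0$ and $q=\underline{\tilde u}{}_{12}$.\footnote{The factor $u_{0;x}$ in the $\veps^3$-term of that contraction is to be read as $\tilde u_{0;x}$.} The densities $\underline{w}{}_n$ of that paper are the coefficients $q_n$ of the series $q=\sum\veps^nq_n$.

\begin{corollary}\label{CorKK}
For the Krasil'shchik--Kersten system~\eqref{KK} the following hold.
\begin{enumerate}
\item[\textup{(i)}] In the variables $p=z(1+\veps^2q)$ and $q$, the deformation with contraction~\eqref{KKm} is classical.
\item[\textup{(ii)}] All densities $q_{2k+1}$ are total $x$-derivatives.
\item[\textup{(iii)}] Modulo constants and $\img\dd$, the densities $v,q_0,q_2,q_4,\dots$ form a basis of the conserved densities that are polynomial in $u$, $v$ and their $x$-derivatives.
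\end{enumerate}
\end{corollary}

\begin{proof}
The change $(U,w)\mapsto(p,q)$ is invertible, $p=v+\veps z_x$, and $q-w\in\img\dd$. This proves~(i). By~\eqref{zq}, $q_n$ equals the bosonic limit of $\Delta U_n$ modulo $\img\dd$. So (ii) follows from Theorem~\ref{ThBasis} and Lemma~\ref{LTop}.

For (iii), let $G$ be a conserved density of fixed positive weight. Subtracting a total derivative or a multiple of $v$ or $q_0=u$, we remove its linear part. By Lemma~\ref{LSym}(ii), $G_2\in\img\dd$ if the weight is odd. If the weight is $2k+2$, then
\[
G_2\equiv c_1\,u\,\dd^{2k-2}u+c_2\,v\,\dd^{2k}v \pmod{\img\dd},
\]
where the first term is absent for $k=0$. For $k\geqslant1$, the proof of Theorem~\ref{ThBasis} shows that the quadratic part of $U_{2k}$ is a nonzero multiple of $\Phi\,\Delta\dd^{2k-2}\Phi$ modulo~$\cT$. So $q_{2k}$ has $c_1\neq0$. In particular it is nontrivial, and by subtracting a multiple of it from $G$ we may assume $c_1=0$.

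The terms of type $vvu$ in $G_t$ then have the symbol $-3c_2(\kappa_1^{2k+1}+\kappa_2^{2k+1})$ on the plane $\sum\kappa_j=0$, up to a multiple of $\kappa_1\kappa_2\kappa_3$. Setting $\kappa_2=0$ gives $c_2=0$. In either parity of the weight, Lemma~\ref{LSym}(i) now yields $G\in\img\dd$. The listed densities are independent because their weights differ.
\end{proof}

\begin{remark}
Theorem~\ref{ThBasis} concerns local polynomial superdensities without explicit $x$, $t$ or $\theta_j$. It does not cover the fermionic nonlocal conservation laws, which are the subject of Open problems~3 and~4 in~\cite{MathieuOpen}.
\end{remark}

\appendix
\section{The case $a=-2$}\label{App2}
Put $P=-\frac\lambda2\sinh2V=-\ii F$. A prime denotes $\mathrm{d}/\mathrm{d}V$, so that $P''=4P$. Write
\[
y=V_x,\quad m=KV,\quad n=m+P',\quad \Omega=\chi\bchi,\quad \mu=\chi_x\bchi-\chi\bchi_x .
\]
Then $\Omega^2=\Omega\Omega_x=\Omega\mu=\mu\Omega_x=0$. Under~\eqref{Scale} we have $m=-\veps\Delta U$, $\Omega=\frac\ii2\veps^2\Lambda$ and $\mu=\frac12\veps^2\sum_jD_jU\,D_jU_x$. Formulas~\eqref{Def2} therefore become
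\begin{gather*}
J=y+P+2\Omega,\qquad V_t=-V_{xxx}+E_0+6E_1,\\
E_0=2y^3+6P^2y,\qquad E_1=n\Omega_x+y\mu+4Py\Omega .
\end{gather*}
Since $m\Omega_x+y\mu=2\alpha\chi_x\bchi-2\beta\chi\bchi_x$, the equation has the divergence form
\[
V_t=\Bigl(-V_{xx}+6P'\Omega+6\int_0^VP^2\,\mathrm{d}V\Bigr)_x
+2\bD\bigl[(\alpha^2+3\beta^2)\chi\bigr]+2D\bigl[(\beta^2+3\alpha^2)\bchi\bigr].
\]
The fluxes are admissible after division by $\ii\veps$.

By the chain rule, $J_t=\ell(V_t)$, where $\ell=\dd+P'+2Z$ and $Z=\chi\bD-\bchi D$ is an even derivation. From $Z\chi=\alpha\chi$, $Z\bchi=-\beta\bchi$, $Z\chi_x=\alpha_x\chi$ and $Z\bchi_x=-\beta_x\bchi$, and from the definition of $Z$, we get
\begin{gather*}
ZV=2\Omega,\qquad Zy=\Omega_x,\qquad Zm=\mu,\qquad Z\Omega=m\Omega,\\
2Z\Omega_x=2m_x\Omega+m\Omega_x-y\mu,\qquad 2Z\mu=2y_x\Omega+m\mu-y\Omega_x .
\end{gather*}
Consequently,
\begin{align*}
\ell(-V_{xxx})&=-J_{xxx}+6(\chi_x\bchi_x)_x+12Pyy_x+4P'y^3,\\
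\ell(E_0)&=2\bigl((y+P)^3\bigr)_x-12Pyy_x-4P'y^3+12(y^2+P^2)\Omega_x+48PP'y\,\Omega,\\
\ell(E_1)&=E_{1,x}+(n^2-y^2)\Omega_x+\bigl[2nm_x+2yy_x+4Py(2m+P')\bigr]\Omega .
\end{align*}
Add these with the coefficients $1,1,6$ and use $n_x=m_x+4Py$. The result is
\begin{equation}\label{Sum2}
J_t=\Bigl(-J_{xx}+2(y+P)^3+6\bigl[\chi_x\bchi_x+n\Omega_x+y\mu+(n^2+y^2+4Py+2P^2)\Omega\bigr]\Bigr)_x .
\end{equation}
On the other hand, $DJ=\chi_x+(n-y)\chi$ and $\bD J=\bchi_x+(n+y)\bchi$. Hence
\[
DJ\,\bD J=\chi_x\bchi_x+n\Omega_x+y\mu+(n^2-y^2)\Omega,\qquad J^3=(y+P)^3+6(y+P)^2\Omega .
\]
So~\eqref{Sum2} reads $J_t=(-J_{xx}+6DJ\,\bD J+2J^3)_x$, which is~\eqref{JEq} with $a=-2$.\qed

\section{The case $a=4$}\label{App4}
Put $P=\frac\lambda2(e^{-2V}-1)=-\ii F$, so that $P''=-2P'$, and let $h=-\lambda g$. Contraction~\eqref{Def4m} is $J=\alpha+P$. By~\eqref{fg}, it is equivalent to the first of the relations
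\begin{equation}\label{Spec4}
\delta f=2Jf+h,\qquad \delta Df=2D(Jf),\qquad \delta f_x=2\dd_+(Jf).
\end{equation}
The other two follow from it by applying $D$ and $\dd_+$. Consider the flow
\begin{equation}\label{Flow4}
\begin{aligned}
f_t&=-f_{xxx}+6\bD\bigl[D(Jf_x)-2J^2Df\bigr],\qquad h_t=-h_{xxx}+6DB,\\
B&=-f_x\,\bD J_x+2f\,(J\,\bD J)_x-2\,\bD J\,\dd_+(Jf)+4fJ^2\,\bD J .
\end{aligned}
\end{equation}
Lemma~\ref{LCov} applies, because $f_{xxx}=\bD Df_{xx}$ and $h_{xxx}=D\bD h_{xx}$.

Differentiating the first relation in~\eqref{Spec4}, we have $2fJ_t=(\delta-2J)f_t-h_t$. By~\eqref{Spec4}, $(\delta-2J)f_t=-h_{xxx}+T_1+T_2+T_3$, where
\begin{align*}
T_1&=-2(Jf)_{xxx}+2Jf_{xxx}+6\dd_+(J_xf_x),\\
T_2&=12\dd_+\bigl(J\,\dd_+(Jf)\bigr)-12J\,\dd_+(Jf_x)-24\bD(JJ_x\,Df),\\
T_3&=-24\bD\bigl(J^2D(Jf)\bigr)+24J\,\bD(J^2Df).
\end{align*}
Now use $\dd_+=\dd-D\bD$, together with $\dd_+(Af)=f\,\dd_+A+\bD A\,Df+Af_x$ for even~$A$. This gives
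\begin{align*}
T_1&=-2fJ_{xxx}-6D(f_x\,\bD J_x),\\
T_2&=12f\,(J\,\dd_+J)_x-12(J\,\bD J)_x\,Df-12D\bigl[\bD J\,\dd_+(Jf)\bigr]\\
&=12f\,(J\,KJ+\bD J\,DJ)_x+12D\bigl[f\,(J\,\bD J)_x-\bD J\,\dd_+(Jf)\bigr],\\
T_3&=-8f\,\dd_+(J^3)-24J^2\,\bD J\,Df=-8f\,(J^3)_x+24D(fJ^2\,\bD J).
\end{align*}
The $D$-exact terms add up to $6DB$. Therefore $J_t=(-J_{xx}+6J\,KJ+6\bD J\,DJ-4J^3)_x$, which is~\eqref{JEq} with $a=4$.

It remains to compute $V_t=f_t/(2f)-h_t/(2h)$. By~\eqref{fg} and $\dd_+(\alpha^2)=2\alpha\alpha_x$,
\[
\frac{f_t}{2f}=-\alpha_{xx}+6\alpha\alpha_x-4\alpha^3+6\bD\bigl[D(\alpha P)-2P(P+\alpha)\chi\bigr].
\]
Next, $B/f=2P\,\bD J_x+2(\dd_-J+2JP)\,\bD J$. Here $\bD J=P'\bchi$, $\bD J_x=P'(\bchi_x-2V_x\bchi)$, $\dd_-J=P'\beta+P''\chi\bchi$ and $h=P'f$. It follows that
\[
\frac{h_t}{2h}=\beta_{xx}-6\beta\beta_x+4\beta^3+6D\bigl[\bD(\beta P)+2P(P-\beta)\bchi\bigr].
\]
Subtract the last formula from the previous one, and substitute $V=\ii\veps U$ and $P=-\ii F$. The result is~\eqref{Def4e}. This equation has divergence form with admissible fluxes, because $U_+^3=\bD(U_+^2\,DU)$ and $U_-^3=D(U_-^2\,\bD U)$.\qed

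\begin{thebibliography}{99}
\bibitem{MGK} Miura R M, Gardner C S and Kruskal M D 1968 Korteweg--de Vries equation and generalizations.~II. Existence of conservation laws and constants of motion \textit{J. Math. Phys.} \textbf{9} 1204--1209

\bibitem{Laberge} Laberge C A and Mathieu P 1988 $N=2$ superconformal algebra and integrable $O(2)$ fermionic extensions of the Korteweg--de Vries equation \textit{Phys. Lett.} B \textbf{215} 718--722

\bibitem{Labelle} Labelle P and Mathieu P 1991 A new $N=2$ supersymmetric Korteweg--de Vries equation \textit{J. Math. Phys.} \textbf{32} 923--927

\bibitem{Popowicz} Popowicz Z 1993 The Lax formulation of the ``new'' $N=2$ SUSY KdV equation \textit{Phys. Lett.} A \textbf{174} 411--415

\bibitem{KK2015} Kiselev A V and Krutov A O 2015 Gardner's deformation of the Krasil'shchik--Kersten system \textit{J. Phys.: Conf. Ser.} \textbf{621} 012007 (arXiv:1409.6688)

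\bibitem{KerKra} Kersten P and Krasil'shchik J 2000 Complete integrability of the coupled KdV--mKdV system (arXiv:nlin/0010041)

\bibitem{Mathieu88} Mathieu P 1988 Supersymmetric extension of the Korteweg--de Vries equation \textit{J. Math. Phys.} \textbf{29} 2499--2506

\bibitem{MathieuOpen} Mathieu P 2001 Open problems for the super KdV equations \textit{B\"acklund and Darboux Transformations. The Geometry of Solitons} (Providence, RI: AMS) (arXiv:math-ph/0005007)

\bibitem{HKKW} Hussin V, Kiselev A V, Krutov A O and Wolf T 2010 $N=2$ supersymmetric $a=4$-Korteweg--de Vries hierarchy derived via Gardner's deformation of Kaup--Boussinesq equation \textit{J. Math. Phys.} \textbf{51} 083507 (arXiv:0911.2681)

\bibitem{KK2012} Kiselev A V and Krutov A O 2012 Gardner's deformations of the graded Korteweg--de Vries equations revisited \textit{J. Math. Phys.} \textbf{53} 103511 (arXiv:1108.2211)

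\bibitem{KST} Krivonos S, Sorin A and Toppan F 1995 On the super-NLS equation and its relation with $N=2$ super-KdV within coset approach \textit{Phys. Lett.} A \textbf{206} 146

\bibitem{DG} Delduc F and Gallot L 1997 $N=2$ KP and KdV hierarchies in extended superspace \textit{Commun. Math. Phys.} \textbf{190} 395--410

\bibitem{MaoLiu} Mao H and Liu Q P 2017 B\"acklund--Darboux transformations and discretizations of $N=2$ $a=-2$ supersymmetric KdV equation (arXiv:1705.03997)

\bibitem{CD} Calogero F and Degasperis A 1981 Reduction technique for matrix nonlinear evolution equations solvable by the spectral transform \textit{J. Math. Phys.} \textbf{22} 23

\bibitem{Fokas} Fokas A S 1980 A symmetry approach to exactly solvable evolution equations \textit{J. Math. Phys.} \textbf{21} 1318

\bibitem{Zhang} Zhang M X, Liu Q P, Shen Y L and Wu K 2009 Bilinear approach to $N=2$ supersymmetric KdV equations \textit{Sci. China Ser.} A \textbf{52} 1973--1981

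\bibitem{YXL} Yang X, Xue L and Liu Q P 2024 $N=2$ $a=1$ supersymmetric KdV equation and its Darboux--B\"acklund transformations \textit{Commun. Theor. Phys.} \textbf{76} 115002

\bibitem{GD} Gel'fand I M and Dikii L A 1975 Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations \textit{Russian Math. Surveys} \textbf{30}(5) 77--113
\end{thebibliography}

\end{document}
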